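\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ER}{\mathbb{ER}}
\newcommand{\MU}{\mathbb{MU}}
\newcommand{\lra}{\longrightarrow}

\begin{document}
\pagestyle{plain}

\title{A short computation of the $ER(n)$-cohomology of $BO(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kitchloo and Wilson's presentation of the ring
$ER(n)^*(BO(q))$. It is an induction on $q$ in which one exact sequence,
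that of the quadric in a projective bundle, supplies both the generators
and the relations. It needs no Bockstein spectral sequence, no Landweber
flatness, and no prior knowledge of $E(n)^*(BO(q))$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 1$ and let $E(n)$ be Johnson-Wilson theory at the prime $2$, so that
\[
E(n)^*=\Z_{(2)}[v_1,\ldots,v_{n-1},v_n^{\pm1}].
\]
Hu and Kriz, \cite{HK}, refine $E(n)$ to a $\Z/2$-spectrum $\ER(n)$, a
module over Real cobordism $\MU$. Its homotopy fixed point spectrum is
$ER(n)$.

The complexified universal bundle over $BO(q)$ has Chern classes
$\hat c_k\in ER(n)^*(BO(q))$ of degree $-k2^{n+2}(2^{n-1}-1)$. The Chern
classes of the dual bundle are universal power series $\hat c_k^*$ in
these. We prove the main theorem of Kitchloo and Wilson's paper
\cite{KW}.

\begin{thm}[{\cite[Theorem 1.1]{KW}}]
\label{main}
For all $n\ge1$ and $q\ge0$, the Chern classes induce an isomorphism of
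graded $ER(n)^*$-algebras
\[
ER(n)^*[[\hat c_1,\ldots,\hat c_q]]/
(\hat c_1-\hat c_1^*,\ldots,\hat c_q-\hat c_q^*)
\simeq ER(n)^*(BO(q)).
\]
\end{thm}

\begin{cor}[\cite{KW}]
\label{cor}
$ER(n)^*(BO)$ is the quotient of $ER(n)^*[[\hat c_1,\hat c_2,\ldots]]$ by
the closed ideal generated by the $\hat c_k-\hat c_k^*$.
\end{cor}

The proof in \cite{KW} starts from two substantial facts. One is the
corresponding presentation of $E(n)^*(BO(q))$, which goes back to Wilson,
\cite{W}. The other is the Landweber flatness of that ring (\cite{KY}, or
\cite{KWK} with \cite{RWY}). It then determines every page of the
Bockstein spectral sequence for a point, and shows that the pages and
differentials lie in the category of comodules of \cite{HS}, so that
flatness can be applied. The later and more general treatment in
\cite{KLW} rests on this same analysis.

None of these ingredients appears below. Instead, we projectivize the
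complexified universal bundle over $BO(q)$. The isotropic lines form a
hypersurface equivalent to $BO(q-2)\times BU(1)$, and its complement is
equivalent to $BO(q-1)\times BO(1)$. The resulting exact sequence proves
the theorem by induction, with the help of some division of polynomials.
We quote only the general properties of Real oriented theories and enough
about the coefficients to see that $ER(n)^*$ is Noetherian.

\begin{remark}
The idea of separating isotropic from non-isotropic vectors is not new.
Molina Rojas and Vistoli, \cite[Section 4]{MV}, following Vezzosi's
stratification method, use it in the standard representation to show that
Chern classes generate the Chow ring of $BO(q)$. They settle the relations
separately, by restriction to subgroups. They also point out that the
method can be used in cohomology when restriction to the open stratum is
onto, and Inoue and Yagita, \cite{IY}, apply stratification to the complex
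cobordism of $BSO(2m)$. Our contribution is to observe that, after
projectivizing, the exact sequence determines the relations as well, and
that the whole argument respects complex conjugation.
\end{remark}

Section 2 recalls the facts we need about Real bundles, and Section 3
deals with the coefficients and $BO(1)$. The theorem and its corollary are
proved in Section 4. Section 5, which is not needed for them, recovers the
results of \cite{W} and \cite{KY} for $BP$ and $E(n)$ from the same
argument.

\section{Real bundles and Chern classes}

All of our rings are graded, and all elements and ideals are homogeneous.
A power series of degree $m$ is a possibly infinite sum of terms of degree
$m$. Noetherian refers to the ascending chain condition on homogeneous
ideals. If $A$ is Noetherian, then so is $A[[t]]$, by the usual proof. If
$I\subset A$ is a finitely generated ideal, then
$A[[t]]/IA[[t]]=(A/I)[[t]]$.

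For a $\Z/2$-space $Y$, let $h^*(Y)$ be the integer graded part of its
$\ER(n)$-cohomology. This is a cohomology theory with values in graded
commutative rings, \cite[Theorem 1.2]{KLWm}. Call an equivariant map an
\emph{equivalence} if it is a weak equivalence of the underlying spaces.
The spectrum $\ER(n)$ is complete, \cite[Theorem 4.1]{HK}, so equivalences
induce isomorphisms on $h^*$, and $h^*(Y)=ER(n)^*(Y)$ when the action on
$Y$ is trivial. We write $R=ER(n)^*$.

A \emph{Real bundle} over $Y$ is a complex vector bundle with a conjugate
linear involution covering that of $Y$. Those of rank $q$ are classified
by $BU(q)$, the Grassmannian of $q$-planes in $\C^\infty$ with complex
conjugation. Its fixed set is $BO(q)$.

A Real bundle of rank $k$ has a Thom class in degree $k(1+\alpha)$, where
$\alpha$ is the sign representation. By \cite[Section 4]{KWf} there is a
unit $y(n)\in\pi_{\lambda+\alpha}\ER(n)$, with
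$\lambda=2^{n+2}(2^{n-1}-1)+1$. As in \cite{KW}, we multiply classes of
degree $k(1+\alpha)$ by $y(n)^k$ to move them to the even integer degree
$k(1-\lambda)$, and we mark the result with a hat. The standard
consequences of a Real orientation (\cite{Ar}, \cite[Section 2]{HK}) then
read as follows.

\begin{enumerate}[(a)]
\item Real bundles have Thom isomorphisms in $h^*$, and natural Chern
classes $\hat c_k$ satisfying the Whitney formula. For a line bundle,
$\hat c_1$ is the Euler class.
\item Let $V\to Y$ be Real of rank $q$, let $L$ be the tautological line
bundle over $\PP(V)$, and let $t=\hat c_1(L)$. Then $h^*(\PP(V))$ is free
over $h^*(Y)$ on $1,t,\ldots,t^{q-1}$.
\item $h^*(Y\times BU(q))=h^*(Y)[[\hat c_1,\ldots,\hat c_q]]$, naturally
in $Y$.
\item The first Chern class of a tensor product of line bundles is given
by a formal group law $\hat F$ over $R$. With $\hat v_0=2$, its $2$-series
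satisfies
\[
[2](t)\equiv \hat v_k t^{2^k}+\text{higher terms}
\mod (\hat v_0,\ldots,\hat v_{k-1}),\qquad 0\le k\le n,
\]
and $\hat v_n$ is a unit.
\end{enumerate}

Write $\bar t=[-1](t)$. The series $\hat F(s,\bar t)$ vanishes at $s=t$
and has linear part $s-t$, so it is a unit multiple of $s-t$. It follows
that
\begin{equation}
\label{unit}
[2](t)\ \text{ and }\ [-2](t)\ \text{ are unit multiples of }\
\delta=t-\bar t\ \text{ in } R[[t]].
\end{equation}

Put $S_q=h^*(BU(q))=R[[\hat c_1,\ldots,\hat c_q]]$. If the $\hat c_k$ are
viewed as the elementary symmetric functions of $t_1,\ldots,t_q$, then the
$\hat c_k^*\in S_q$ are defined to be those of
$\bar t_1,\ldots,\bar t_q$. By the splitting principle, they are the Chern
classes of the dual of the universal bundle.

\begin{defn}
For a Real bundle $V\to Y$ of rank $q$, with dual $V^*$, set
\[
f_V(X)=X^q-\hat c_1(V)X^{q-1}+\cdots+(-1)^q\hat c_q(V),
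\]
so that $f_{V\oplus W}=f_Vf_W$. Let $J(V)\subset h^*(Y)$ be the ideal
generated by the coefficients of $f_V-f_{V^*}$. For the universal bundle
this is
\[
J_q=(\hat c_1-\hat c_1^*,\ldots,\hat c_q-\hat c_q^*)\subset S_q .
\]
\end{defn}

Over $BO(q)$, the complex bilinear form $v\cdot w=\sum v_kw_k$ is
nondegenerate on the universal bundle $V$ and commutes with conjugation.
It therefore gives a Real isomorphism $V\simeq V^*$ there, and so the
restriction
\[
r_q:S_q\lra h^*(BO(q))
\]
kills $J_q$. Theorem \ref{main} says that $r_q$ is onto with kernel
exactly $J_q$.

\section{The coefficients and the case of $BO(1)$}

The following facts about $R$ are in \cite[Theorem 1.6 and Section 4]{KWf},
where they are drawn from \cite{HK}. The kernel of $R\to E(n)^*$ is
generated by one nilpotent element $x$. The class $\hat v_k$ maps to $v_k$
times a power of $v_n$. Finally, there is a unit $\omega\in R$, the
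periodicity element, that maps to $v_n^{2^{n+1}}$.

\begin{lemma}
\label{noeth}
The ring $R$ is Noetherian, and hence so is every $S_q$.
\end{lemma}

\begin{proof}
Both $R$ and $E(n)^*$ are algebras over the Noetherian ring
$\Lambda=\Z_{(2)}[\hat v_1,\ldots,\hat v_{n-1},\omega^{\pm1}]$. As a
$\Lambda$-module, $E(n)^*$ is generated by the $v_n^k$ with
$0\le k<2^{n+1}$. Its submodule $R/xR$ is therefore finitely generated,
and so is each $x^kR/x^{k+1}R$. Since $x$ is nilpotent, $R$ is a finitely
generated $\Lambda$-module.
\end{proof}

The next lemma is a graded case of a familiar fact about power series over
Noetherian rings, \cite{F}.

\begin{lemma}
\label{regular}
If $A$ is a Noetherian $R$-algebra, then multiplication by $[2](t)$ is
injective on $A[[t]]$.
\end{lemma}

\begin{proof}
Let $z\in A[[t]]$ be nonzero, and let $C\subset A$ be the ideal generated
by its coefficients. Choose $C'$ maximal among the ideals properly
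contained in $C$. Then $N=C/C'$ is a simple graded $A$-module, and $z$ has
nonzero image in $N[[t]]$. Since $\hat v_n$ is a unit, there is a least
$k$ with $\hat v_kN\ne0$. By simplicity, $\hat v_k$ is injective on $N$.
By (d), $[2](t)$ acts on $N[[t]]$ as $\hat v_kt^{2^k}$ plus higher terms,
and so acts injectively. Thus $[2](t)z\neq0$.
\end{proof}

With this, the classical Gysin sequence computation for $B\Z/2$, \cite{L},
goes through for $h^*$.

\begin{prop}
\label{line}
If $h^*(Y)$ is Noetherian, then the restriction
\[
h^*(Y)[[t]]=h^*(Y\times BU(1))\lra h^*(Y\times BO(1))
\]
is onto with kernel $(\delta)$.
\end{prop}

\begin{proof}
The map $v\mapsto v\otimes v$ identifies $S(\C^\infty)/\pm1$ with the
circle bundle of $L\otimes L$ over $BU(1)$. Infinite spheres are
contractible, so the inclusion of $BO(1)=S(\R^\infty)/\pm1$ in this space
is an equivalence. The Gysin sequence thus takes the form
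\[
\cdots\lra h^*(Y)[[t]]\xrightarrow{\ [2](t)\ }h^*(Y)[[t]]
\lra h^*(Y\times BO(1))\lra\cdots .
\]
Now apply Lemma \ref{regular} and \eqref{unit}.
\end{proof}

\section{$ER(n)^*(BO(q))$}

Let $q\ge2$ and let $V$ be the universal bundle over $BU(q)$. Over
$\PP(V)$ it splits as $L\oplus W$, with $W$ the Hermitian complement of
the tautological line $L$. The map $(W,L):\PP(V)\to BU(q-1)\times BU(1)$
is an equivalence. So (b) and (c) give two descriptions of one ring:
\[
T=h^*(\PP(V))=\bigoplus_{k=0}^{q-1}S_q\,t^k=S_{q-1}[[t]],
\qquad t=\hat c_1(L).
\]
It contains the ideals $J(V)=\bigoplus J_q\,t^k$ and $J(W)=J_{q-1}T$.

Let $P$ be the part of $\PP(V)$ lying over $BO(q)$. A point of $P$ is a
real $q$-plane $H\subset\R^\infty$ together with a complex line
$[v]\subset H\otimes\C$. We use two invariant subspaces,
\[
\iota:Z\lra P\qquad\text{and}\qquad j:P_\R\lra P,
\]
where $Z$ consists of the lines with $v\cdot v=0$, and $P_\R$ consists of
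the lines spanned by a real vector. The next lemma contains all of the
geometry, and the one after it all of the algebra.

\begin{lemma}
\label{geom}
\mbox{}
\begin{enumerate}[(i)]
\item The map $(W,L)$ restricts to an equivalence
$P_\R\to BO(q-1)\times BO(1)$.
\item There is an equivalence $(\eta,L):Z\to BO(q-2)\times BU(1)$ such
that $W\simeq(\eta\otimes\C)\oplus L^*$ as Real bundles over $Z$.
\item There is a long exact sequence
\[
\cdots\lra h^{*-|t|}(Z)\xrightarrow{\ \iota_*\ }h^*(P)
\xrightarrow{\ j^*\ }h^*(P_\R)\lra\cdots
\]
in which $\iota_*\iota^*(z)=\delta z$ for all $z\in h^*(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The space $P_\R$ is the bundle over $BO(q)$ with fiber
$O(q)/(O(q-1)\times O(1))$.

(ii) Write $v=a+ib$ with $a,b\in H$, so that
$v\cdot v=|a|^2-|b|^2+2i\,a\cdot b$. The lines in $Z$ are those spanned by
$a+ib$ with $a,b$ orthonormal. Let $\eta$ be the orthogonal complement of
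$a$ and $b$ in $H$. It is the same for $[v]$ and $[\bar v]$, so $(\eta,L)$
is equivariant. The group $O(q)$ acts transitively on the fiber of
$Z\to BO(q)$, with stabilizer $O(q-2)\times SO(2)$. The first factor acts
on $\eta$ in the standard way, and the second acts on $L$ through an
isomorphism $SO(2)\simeq U(1)$. Hence $(\eta,L)$ is an equivalence.

The fiber of $W$ at $[v]$ is $(\eta\otimes\C)\oplus[\bar v]$. Since
$\bar v\cdot v\ne0$, the bilinear form identifies $[\bar v]$ with the dual
of $[v]$, and it does so compatibly with conjugation.

(iii) A line in $P-Z$ has a generator $v=a+ib$ with $v\cdot v=1$, unique
up to sign. For $0\le s\le1$ we have
$(a+isb)\cdot(a+isb)=|a|^2-s^2|b|^2\ge1$. So $[a+isb]$ is an equivariant
deformation retraction of $P-Z$ onto $P_\R$. Our sequence will be that of
the pair $(P,P-Z)$.

The formula $v\otimes v\mapsto v\cdot v$ defines an equivariant section of
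$L^*\otimes L^*$ over $P$ with zero set $Z$. Pull the Thom class back
along this section to obtain $u\in h^*(P,P-Z)$. In each fiber
$\C P^{q-1}$ the section vanishes transversely, since the form is
nondegenerate. An $O(q)\times\Z/2$-invariant tubular neighborhood of the
quadric in $\C P^{q-1}$ gives a tubular neighborhood of $Z$ in $P$, and by
transversality $u$ restricts there to a Thom class for the normal bundle.
Excision and the Thom isomorphism give
\[
h^{*-|t|}(Z)\simeq h^*(P,P-Z),
\]
with $\iota^*(z)$ corresponding to $zu$. The image of $u$ in $h^*(P)$ is
the Euler class $[-2](t)$. By \eqref{unit}, we may multiply $u$ by a unit
so that this image becomes $\delta$.
\end{proof}

Let $U$ be the universal bundle over $BU(q-2)$. The pair
$(U\oplus L^*,L)$ is classified by a map
$BU(q-2)\times BU(1)\to BU(q-1)\times BU(1)$, which induces a map of
$R$-algebras
\[
\theta:T\lra S_{q-2}[[t]],\qquad \theta(t)=t,\qquad
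\theta(f_W)=(X-\bar t)f_U .
\]
Set $\gamma=f_W(\bar t)\in T$.

\begin{lemma}
\label{alg}
\mbox{}
\begin{enumerate}[(i)]
\item $J(W)+(\delta)=J(V)+(\delta)$.
\item The map $\theta$ is onto, and $\theta^{-1}(J(U))=J(V)+(\gamma)$.
\item $\delta\gamma\in J(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A monic polynomial is not a zero divisor modulo any ideal of the
coefficient ring. So multiplying a polynomial by a monic one does not
change the ideal generated by its coefficients. We use this together with
\begin{equation}
\label{key}
f_V-f_{V^*}=(X-t)f_W-(X-\bar t)f_{W^*}.
\end{equation}

(i) Modulo $\delta$, the right side of \eqref{key} is
$(X-t)(f_W-f_{W^*})$.

(ii) Divide to get $f_W=(X-\bar t)g+\gamma$, with $g$ monic of degree
$q-2$. Modulo $t$, the non-leading coefficients of $g$, followed by
$\gamma$, are $\hat c_1(W),\ldots,\hat c_{q-1}(W)$ up to sign. Together
with $t$, they are therefore power series generators for $T$ over $R$. We
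have $\theta(t)=t$, and uniqueness of division gives $\theta(g)=f_U$ and
$\theta(\gamma)=0$. So $\theta$ is onto with kernel $(\gamma)$. It carries
\eqref{key} to $(X-t)(X-\bar t)(f_U-f_{U^*})$, and hence carries $J(V)$
onto $J(U)$.

(iii) The value of \eqref{key} at $X=\bar t$ is $-\delta\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction that $r_q$ is onto with kernel $J_q$. There is
nothing to prove for $q=0$. The case $q=1$ is Proposition \ref{line} for
$Y$ a point, which applies by Lemma \ref{noeth}.

Let $q\ge2$, and let $\varphi:T\to h^*(P)$ be the restriction. By (b),
$\varphi$ is the direct sum of $q$ copies of $r_q$, one for each of
$1,t,\ldots,t^{q-1}$. So $\varphi$ kills $J(V)=\bigoplus J_q\,t^k$, and it
is enough to show that $\varphi$ is onto and kills nothing more.

By Lemma \ref{geom}(i), $j^*\varphi$ is the composite
\[
S_{q-1}[[t]]\xrightarrow{\ r_{q-1}\ }h^*(BO(q-1))[[t]]
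\lra h^*(BO(q-1)\times BO(1)).
\]
By induction, the first map is onto with kernel $J(W)$. Also,
$h^*(BO(q-1))$ is Noetherian, being a quotient of $S_{q-1}$, so
Proposition \ref{line} applies to the second map. Lemma \ref{alg}(i) now
gives:
\begin{equation}
\label{open}
j^*\varphi\ \text{ is onto, with kernel }\ J(V)+(\delta).
\end{equation}
By Lemma \ref{geom}(ii) and (c), $\iota^*\varphi$ is the composite
\[
T\xrightarrow{\ \theta\ }S_{q-2}[[t]]
\xrightarrow{\ r_{q-2}\ }h^*(BO(q-2))[[t]].
\]
By induction, the second map is onto with kernel $J(U)$. Lemma
\ref{alg}(ii) now gives:
\begin{equation}
\label{closed}
\iota^*\varphi\ \text{ is onto, with kernel }\ J(V)+(\gamma).
\end{equation}
By \eqref{open}, $j^*$ is onto in every degree, so the sequence of Lemma
\ref{geom}(iii) is short exact:
\begin{equation}
\label{ses}
0\lra h^{*-|t|}(Z)\xrightarrow{\ \iota_*\ }h^*(P)
\xrightarrow{\ j^*\ }h^*(P_\R)\lra0 .
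\end{equation}

The image of $\varphi$ maps onto $h^*(P_\R)$ by \eqref{open}. It also
contains $\varphi(\delta T)=\iota_*\iota^*\varphi(T)$, which is the whole
image of $\iota_*$ by \eqref{closed}. Thus $\varphi$ is onto.

Suppose that $\varphi(z)=0$. By \eqref{open}, $z\equiv\delta z'$ modulo
$J(V)$ for some $z'\in T$. Then
\[
\iota_*\iota^*\varphi(z')=\varphi(\delta z')=\varphi(z)=0.
\]
Since $\iota_*$ is injective, \eqref{closed} shows that
$z'\in J(V)+(\gamma)$. By Lemma \ref{alg}(iii), $\delta z'\in J(V)$, and
so $z\in J(V)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The restriction $S_{q+1}\to S_q$ is onto. Adding a trivial line to a
bundle $V$ multiplies $f_V-f_{V^*}$ by $X$, so $J_{q+1}$ maps onto $J_q$.
The towers $\{J_q\}$ and $\{S_q/J_q\}$ therefore have no $\lim^1$, and the
Milnor sequence gives
\[
ER(n)^*(BO)=\lim\,(S_q/J_q)=(\lim S_q)/(\lim J_q).
\]
Here $\lim S_q=R[[\hat c_1,\hat c_2,\ldots]]$. The ideal generated by all
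the $\hat c_k-\hat c_k^*$ has image $J_q$ in each $S_q$, so its closure in
the inverse limit topology is $\lim J_q$.
\end{proof}

\begin{remark}
Lemma \ref{alg} is easy to remember in Strickland's language of divisors,
\cite{S}. The polynomial $f_V$ defines a divisor $D$ on the formal group,
$t$ is a point of $D$, and $J(V)$ imposes the condition that $D$ be
symmetric under inversion. In that case $\bar t$ is also a point of $D$.
The relation $\delta\gamma=0$ says that it is either $t$ itself or one of
the other points. Removing $t$ in the first case, or both $t$ and $\bar t$
in the second, leaves a symmetric divisor of degree $q-1$ or $q-2$. These
two cases correspond to $P_\R$ and $Z$.
\end{remark}

\section{The complex oriented case}

If the involutions are ignored, the same induction yields the two facts
from which \cite{KW} starts. Let $I_k=(v_0,\ldots,v_{k-1})$, with $v_0=2$
and $I_0=0$. A module $M$ is \emph{Landweber flat} if $v_k$ is injective
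on $M/I_kM$ for all $k\ge0$. This property passes to summands and, by the
snake lemma and induction on $k$, to extensions.

\begin{prop}[\cite{W}, \cite{KY}]
Let $E$ be $BP$ or $E(n)$ at the prime $2$. Then $E^*(BO(q))$ is Landweber
flat and is isomorphic to
$E^*[[c_1,\ldots,c_q]]/(c_1-c_1^*,\ldots,c_q-c_q^*)$.
\end{prop}

\begin{proof}
Suppose $A$ is Landweber flat. Then so is $A[[t]]$. Moreover, $[2](t)$ is
injective on each $(A/I_kA)[[t]]$, where its lowest term is $v_kt^{2^k}$.
The case $k=0$ takes the place of Lemma \ref{regular}, so Proposition
\ref{line} holds for $E$ with ``Landweber flat'' in place of
``Noetherian''.

The quotient $A[[t]]/([2](t))$ is Landweber flat as well. Indeed, suppose
that $v_kz=[2](t)z'$ in $(A/I_kA)[[t]]$. Reducing modulo $v_k$ shows that
$z'=v_kz''$ for some $z''$, and cancelling $v_k$ gives $z=[2](t)z''$.

This proves both claims for $q\le1$. If both hold below $q$, then the
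argument of Section 4 gives the presentation for $q$. It also gives the
sequence \eqref{ses}, whose two ends we have just seen to be Landweber
flat. Hence so are $E^*(P)$ and its summand $E^*(BO(q))$.
\end{proof}

\end{document}
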